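\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Av}{Av}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{m-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Nodal asymptotics for deterministic waves]{A short proof of the nodal asymptotics for deterministic monochromatic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Romaniega and Sartori proved that sums of plane waves with rationally independent directions have the nodal statistics of a Gaussian wave, in every dimension. We give a short proof of their four theorems, on Gaussian behaviour, the number of nodal domains, topologies and nesting trees, and nodal volume. The number of nodal domains is bounded by the integral of the reciprocal volume of the domain through a point, and this integrand is upper semicontinuous. Long and thin domains therefore have to be excluded only for the Gaussian limit, where a mean value inequality suffices.
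\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Random Wave Model and nodal counts}
According to Berry \cite{Be}, a high-energy eigenfunction of a chaotic system, observed at the scale of its wavelength, should look like a Gaussian monochromatic wave. Nazarov and Sodin \cite{NS} showed that the nodal domains of such a wave have a density. Bourgain \cite{Bo}, and then Buckley and Wigman \cite{BW}, transferred this law to deterministic eigenfunctions on the two-dimensional torus. Romaniega and Sartori \cite{RS} transferred it to explicit solutions of the Helmholtz equation in $\R^m$, for every $m\ge2$.

The obstacle for $m>2$ is that local convergence does not obviously see long and thin nodal domains. In \cite{RS} these are counted for the deterministic function itself. The count uses the doubling index, the Nazarov--Tur\'an and Remez inequalities, an anti-concentration inequality, and a local Courant theorem from \cite{CLMM}. We show that no such count is needed. Our proof uses no result of \cite{RS}, \cite{CLMM} or \cite{NS}, and no ergodic theorem.

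\subsection{The waves}
Fix $m\ge2$, vectors $r_1,r_2,\ldots\in\Sph$ that are linearly independent over $\mathbb{Q}$, and complex numbers $a_1,a_2,\ldots$ of modulus one. With $r_{-n}=-r_n$, $a_{-n}=\overline{a_n}$ and $e(t)=e^{2\pi it}$, put
\begin{equation}\label{eq:f}
f_N(x)=\frac1{\sqrt{2N}}\sum_{0<|n|\le N}a_n\,e(\langle r_n,x\rangle),
\qquad
\mu_N=\frac1{2N}\sum_{0<|n|\le N}\delta_{r_n}.
\end{equation}
Then $f_N$ is real and $\Delta f_N+4\pi^2f_N=0$. As in \cite{RS}, $N$ tends to infinity along a sequence for which $\mu_N$ has a weak limit $\mu$. Let $F_\mu$ be the centred stationary Gaussian field with covariance
\[
\E[F_\mu(x)F_\mu(y)]=\int e(\langle\lambda,x-y\rangle)\,d\mu(\lambda).
\]
We assume nothing else. In particular, $\mu$ may have atoms or be supported in a hyperplane.

\subsection{Statement of the main results}
The nodal domains of $g$ are the connected components of $\{g\ne0\}$. Let $\cN(g,R)$ be the number of those whose closure lies in the open ball $B(R)$ about the origin. Let $\Omega(g)$ be the one that contains the origin, with $\Omega(g)=\emptyset$ if $g(0)=0$. The first result contains \cite[Theorem 1.1]{RS}.

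\begin{thm}\label{thm:count}
The Nazarov--Sodin constant $c_{NS}(\mu)=\lim_{R\to\infty}\E\cN(F_\mu,R)/\vol B(R)$ exists and equals $\E[1/\vol\Omega(F_\mu)]$. Moreover,
\[
\lim_{N\to\infty}\limsup_{R\to\infty}\left|\frac{\cN(f_N,R)}{\vol B(R)}-c_{NS}(\mu)\right|=0.
\]
\end{thm}

The second is \cite[Theorem 1.3]{RS}. Write $\cV(g,R)=\mathcal{H}^{m-1}(g^{-1}(0)\cap B(R))$, let $\sigma$ be the uniform probability measure on $\Sph$, and put $\kappa=\int|v_1|\,d\sigma(v)$.

\begin{thm}\label{thm:volume}
We have
\[
\lim_{N\to\infty}\limsup_{R\to\infty}\left|\frac{\cV(f_N,R)}{\vol B(R)}-c(\mu)\right|=0,
\]
where
\[
c(\mu)=\frac2\kappa\int\Big(\int\langle\lambda,v\rangle^2\,d\mu(\lambda)\Big)^{1/2}d\sigma(v)>0.
\]
\end{thm}

\subsection{De-randomisation}
Both results rest on the Gaussian behaviour of $f_N$ near a random point, which is \cite[Theorem 1.7]{RS}.

\begin{thm}\label{thm:derand}
Fix $W>1$ and an integer $s\ge0$. Let $x$ be uniform in $B(R)$, and let $d_P$ be the Prokhorov distance between laws on $C^s(\overline{B(W)})$. Then
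\[
\lim_{N\to\infty}\limsup_{R\to\infty}d_P\big(f_N(x+\cdot),F_\mu\big)=0.
\]
\end{thm}

\subsection{Topologies and nesting trees}\label{sec:types}
For a bounded nodal domain $\Omega$ of $g$, let $\widehat\Omega$ be the complement of the unbounded component of $\R^m\setminus\overline\Omega$, that is, $\overline\Omega$ with its holes filled. Call $\Omega$ \emph{regular} if it is bounded and $\nabla g\ne0$ on $Z=g^{-1}(0)\cap\widehat\Omega$. Its \emph{type} is then the class of $Z$ modulo diffeomorphisms of $\R^m$.

Given a set $\cA$ of types, let $\cN(g,\cA,R)$ count the regular domains that have type in $\cA$ and closure in $B(R)$, \emph{together with any selection of the non-regular domains with closure in $B(R)$}. Our results hold for every such selection.

\begin{thm}\label{thm:types}
For any set $\cA$ of types, the limit
$c(\cA,\mu)=\lim_{R\to\infty}\E\cN(F_\mu,\cA,R)/\vol B(R)$ exists, and
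\[
\lim_{N\to\infty}\limsup_{R\to\infty}\left|\frac{\cN(f_N,\cA,R)}{\vol B(R)}-c(\cA,\mu)\right|=0.
\]
\end{thm}

This contains \cite[Theorem 1.8]{RS}, which, following \cite{SW}, counts the nodal components with a given nesting tree or in a given set of diffeomorphism classes. Indeed, the components of the zero set of an analytic function do not accumulate. So, by the Jordan--Brouwer theorem, a component $\Sigma$ that is a closed smooth hypersurface equals $\partial\widehat\Omega$ for exactly one domain $\Omega$, the one adjacent to $\Sigma$ from the inside. Every regular domain arises in this way, and its type determines both the class of $\Sigma$ and the rooted tree of the domains inside $\Sigma$.

\subsection{Plan of the proofs}
\emph{Theorem \ref{thm:derand}, Section \ref{sec:derand}.} We take the two limits one at a time. The limit in $R$ is Weyl's equidistribution theorem, and the limit in $N$ is the central limit theorem.

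\emph{Theorems \ref{thm:count} and \ref{thm:types}, Sections \ref{sec:thin} and \ref{sec:count}.} The integral of $1/\vol\Omega$ over a bounded nodal domain $\Omega$ is one. This places the nodal count between the spatial averages of two bounded functionals, one lower and one upper semicontinuous, and both bounds survive weak limits. For $F_\mu$ the only possible gap between them comes from unbounded domains of finite volume. Section \ref{sec:thin} rules these out, using that $\E|\xi|^{-1/2}<\infty$ for a standard Gaussian $\xi$.

\emph{Theorem \ref{thm:volume}, Section \ref{sec:volume}.} Crofton's formula reduces the problem to zeros on a segment, which Jensen's formula controls.

\subsection{Related work}
\emph{Nodal domains.} The idea of sampling an eigenfunction at a random point is Bourgain's \cite{Bo}. Our Proposition \ref{prop:sandwich} is a variant of the integral-geometric sandwich of \cite{NS}. Ingremeau \cite{In} showed that local convergence to the Gaussian wave gives the lower bound for the nodal count in all dimensions. His matching upper bound is two-dimensional and uses nodal length, as does the later universality theorem of Sartori \cite{Sa}.

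\emph{Borrowed ideas.} Counting clusters by their reciprocal size is classical in percolation \cite[Chapter 4]{Gr}; see \cite{BMW} for a related identity between $c_{NS}$ and the volumes of nodal domains. Proposition \ref{prop:thin} uses the mass transport principle \cite{Ha,BLPS}. Lemma \ref{lem:degiorgi} is an iteration in the manner of De Giorgi. It exploits the fast decay of solutions in thin domains, which goes back to Landis and also underlies \cite{CLMM,RS}. Our contribution is to combine these ideas so that thin domains are studied only after the limit has been taken.

\emph{Nodal volume.} Combining Crofton's and Jensen's formulas goes back to \cite{DF}. Small-value estimates are used for uniform integrability in \cite{RS,KSW}, and the Bessel product in Lemma \ref{lem:density} appears in \cite{RS}.

\subsection{Notation}
Let $\cE$ be the Polish space of real smooth solutions of $\Delta g+4\pi^2g=0$ on $\R^m$, with locally uniform convergence of all derivatives. Its elements are real analytic. We write $\tau_xg=g(x+\cdot)$ and, for a Borel function $\phi\ge0$ on $\cE$,
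\[
\Av_R\phi(g)=\frac1{\vol B(R)}\int_{B(R)}\phi(\tau_xg)\,dx.
\]
Convergence in law is denoted by $\Rightarrow$, and $F=F_\mu$. We set $1/\infty=0$ and $1/0=\infty$.

\section{Preliminaries}

\subsection{Weak convergence}\label{sec:weak}
Suppose that $Y_j\Rightarrow Y$ in a Polish space. We use two standard facts \cite[Sections 2 and 3]{Bi}.
\begin{itemize}
\item[(W1)] If $\phi$ is bounded and upper semicontinuous, then $\limsup\E\phi(Y_j)\le\E\phi(Y)$. If it is bounded and lower semicontinuous, then $\liminf\E\phi(Y_j)\ge\E\phi(Y)$.
\item[(W2)] If $\phi$ is Borel and almost surely continuous at $Y$, and the $\phi(Y_j)$ are uniformly integrable, then $\E\phi(Y_j)\to\E\phi(Y)$.
\end{itemize}

\subsection{Regularity of the Gaussian nodal set}
The following form of Bulinskaya's lemma has a standard proof that needs no hypothesis on $\mu$.

\begin{lem}\label{lem:sard}
Almost surely, $F$ and $\nabla F$ have no common zero.
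\end{lem}

\begin{proof}
Let $K(y)=\E[F(0)F(y)]$. The field $G=F-F(0)K$ is independent of $F(0)$. If $F$ and $\nabla F$ have a common zero in the open set $\{K>0\}$, then $-F(0)$ is a critical value of $G/K$ on that set. Given $G$, this has probability zero by Sard's theorem. Countably many translates of $\{K>0\}$ cover $\R^m$, and $F$ is stationary.
\end{proof}

\subsection{Stability of nodal domains}
Part (ii) below is a case of Thom's isotopy theorem, which we prove by Moser's method.

\begin{lem}\label{lem:stable}
\textup{(i)} The set $\{(g,y):y\in\Omega(g)\}$ is open in $\cE\times\R^m$, and $g\mapsto\vol\Omega(g)$ is lower semicontinuous.

\textup{(ii)} If $\Omega(g)$ is regular and $h\in\cE$ is close to $g$, then $\Omega(h)$ is regular and has the same type. Moreover, $\Omega(h)$ is the image of $\Omega(g)$ under a diffeomorphism that tends to the identity in $C^1$ as $h\to g$.
\end{lem}

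\begin{proof}
(i) If $y\in\Omega(g)$, then $g$ has no zero on some compact connected set containing $0$ and a neighbourhood of $y$. The same holds for all $h$ near $g$. Semicontinuity follows by Fatou's lemma.

(ii) Let $\Omega=\Omega(g)$ and $Z=g^{-1}(0)\cap\widehat\Omega$. Take a cut-off $\chi$, equal to $1$ near $Z$, with compact support in $\{\nabla g\ne0\}\setminus\{0\}$. For $0\le t\le1$ put
\[
g_t=g+t(h-g),\qquad V_t=-\chi\,(h-g)\,\frac{\nabla g_t}{|\nabla g_t|^2}.
\]
The flow $\Psi_t$ of $V_t$ fixes $0$ and tends to the identity in $C^1$ as $h\to g$. Where $\chi=1$ we have $\partial_tg_t+\langle V_t,\nabla g_t\rangle=0$. Hence $h\circ\Psi_1=g$ on a fixed open neighbourhood $U$ of $Z$, for all $h$ close to $g$. On the compact set $\widehat\Omega\setminus U$ the function $g$ has no zero, so neither does $h\circ\Psi_1$ for such $h$. Thus the zero set of $h\circ\Psi_1$ in $\widehat\Omega$ is $Z$, it contains no critical point, and $\Omega(h)=\Psi_1(\Omega)$.
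\end{proof}

\section{De-randomisation, proof of Theorem \ref{thm:derand}}\label{sec:derand}

For $\theta\in(\R/\mathbb{Z})^N$ put
\[
X_N^\theta(y)=\sqrt{\frac2N}\,\sum_{n=1}^N\cos2\pi\big(\theta_n+\langle r_n,y\rangle\big).
\]
Let $X_N$ be the stationary field obtained by choosing $\theta$ uniformly at random.

\begin{prop}\label{prop:limits}
The following limits hold in $\cE$.

\textup{(i)} For fixed $N$ and $x$ uniform in $B(R)$, $\tau_xf_N\Rightarrow X_N$ as $R\to\infty$.

\textup{(ii)} $X_N\Rightarrow F$ as $N\to\infty$.
\end{prop}

\begin{proof}
(i) Write $a_n=e(\alpha_n)$. Then $\tau_xf_N=X_N^{\theta(x)}$, where $\theta_n(x)=\alpha_n+\langle r_n,x\rangle$. For $k\in\mathbb{Z}^N\setminus\{0\}$ we have $\sum k_nr_n\ne0$, so the average of $e(\langle k,\theta(x)\rangle)$ over $B(R)$ tends to zero. By Weyl's criterion, $\theta(x)$ converges in law to the uniform measure. It remains to note that $\theta\mapsto X_N^\theta$ is continuous.

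(ii) The $N$ summands of $X_N$ are independent, centred and uniformly $O(N^{-1/2})$, and
\[
\E[X_N(y)X_N(y')]=\int e(\langle\lambda,y-y'\rangle)\,d\mu_N(\lambda)\longrightarrow\E[F(y)F(y')].
\]
Lindeberg's theorem gives convergence of the finite-dimensional distributions. Since $\E|D^\beta X_N(y)|^2\le(2\pi)^{2|\beta|}$ for every multi-index $\beta$, Sobolev's inequality shows that $\sup_N\E\|X_N\|_{C^k(\overline{B(k)})}<\infty$ for every $k$. Tightness follows from Markov's inequality and the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:derand}]
Restriction from $\cE$ to $C^s(\overline{B(W)})$ is continuous, and $d_P$ metrises weak convergence. So the distance tends to $d_P(X_N,F)$ as $R\to\infty$, and this tends to zero as $N\to\infty$.
\end{proof}

\section{Gaussian nodal domains of finite volume are bounded}\label{sec:thin}

\subsection{Two deterministic lemmas}

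\begin{lem}\label{lem:mean}
There is $C_0=C_0(m)$ with the following property. If $\Omega$ is a nodal domain of $g\in\cE$ and $u=|g|\mathbf{1}_\Omega$, then
\begin{equation}\label{eq:mean}
u(y)\le C_0\,\rho^{-m}\int_{B(y,\rho)}u\qquad\text{for all }y\in\R^m,\ 0<\rho\le1.
\end{equation}
In particular, $\vol\Omega\ge1/C_0$ if $\Omega$ is bounded.
\end{lem}

\begin{proof}
The function $u(x)e^{2\pi t}$ on $\R^{m+1}$ is continuous, non-negative, and harmonic where it is positive. It is therefore subharmonic. Its mean value inequality on the ball of radius $\rho$ about $(y,0)$, which lies in $B(y,\rho)\times[-\rho,\rho]$, gives \eqref{eq:mean}. For the last claim, take $\rho=1$ and let $y$ be a maximum point of $u$.
\end{proof}

\begin{lem}\label{lem:degiorgi}
Let $\Omega$ be a nodal domain of $g\in\cE$. If $\int_\Omega(|g|+|g|^{-1/2})<\infty$, then $\Omega$ is bounded.
\end{lem}

\begin{proof}
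Put $u=|g|\mathbf{1}_\Omega$, $A=\int_\Omega u^{-1/2}$ and $I(t)=\int_{|y|>t}u$, so that $I(t)\to0$ as $t\to\infty$. By \eqref{eq:mean}, $u(y)\le C_0\rho^{-m}I(t)$ when $|y|>t+\rho$. Writing $u=u^{3/2}u^{-1/2}$ on $\Omega$, we obtain
\[
I(t+\rho)\le A\big(C_0\,\rho^{-m}I(t)\big)^{3/2},\qquad0<\rho\le1.
\]
Choose $\varepsilon>0$ with $AC_0^{3/2}\varepsilon^{1/2}\le8^{-m}$, choose $t_0>0$ with $I(t_0)\le\varepsilon$, and set $t_{j+1}=t_j+2^{-j}$. If $I(t_j)\le\varepsilon8^{-mj}$, then
\[
I(t_{j+1})\le A\big(C_0\,\varepsilon\,4^{-mj}\big)^{3/2}=AC_0^{3/2}\varepsilon^{3/2}8^{-mj}\le\varepsilon8^{-m(j+1)}.
\]
By induction $I(t_j)\to0$. As $t_j<t_0+2$ for all $j$, we get $I(t_0+2)=0$, so $\Omega$ is bounded.
\end{proof}

\subsection{Mass transport}

\begin{prop}\label{prop:thin}
Almost surely, $\Omega(F)$ either is regular or has infinite volume.
\end{prop}

\begin{proof}
Let $w=|F|+|F|^{-1/2}$. Since $F(0)$ is a standard Gaussian, $\E w(0)<\infty$ and $\Omega(F)\neq\emptyset$ almost surely. Put $T(x,y)=w(y)/\vol\Omega$ if $x$ and $y$ lie in the same nodal domain $\Omega$ of $F$, and $T(x,y)=0$ otherwise. This is jointly measurable by Lemma \ref{lem:stable}(i). Stationarity gives $\E T(0,y)=\E T(-y,0)$, and so
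\[
\E\int T(0,y)\,dy=\E\int T(x,0)\,dx\le\E w(0)<\infty.
\]
On the event $0<\vol\Omega(F)<\infty$, the integral on the left equals $\int_{\Omega(F)}w\,\big/\vol\Omega(F)$. Almost surely on this event, therefore, $\int_{\Omega(F)}w<\infty$. Then $\Omega(F)$ is bounded by Lemma \ref{lem:degiorgi} and regular by Lemma \ref{lem:sard}.
\end{proof}

\section{Proof of Theorems \ref{thm:count} and \ref{thm:types}}\label{sec:count}

\subsection{A semicontinuous sandwich}
For $g\in\cE$ put
\[
\Phi(g)=\min\{C_0,\ 1/\vol\Omega(g)\}.
\]
For a set $\cA$ of types and $W>0$, let $\Phi_{\cA,W}(g)=\Phi(g)$ if $\Omega(g)$ is regular, has type in $\cA$ and has closure in $B(W)$. Let $\Phi_{\cA,W}(g)=0$ otherwise. By Lemma \ref{lem:stable}(i), $\Phi$ is upper semicontinuous. By Lemma \ref{lem:stable}(ii), the set where $\Phi_{\cA,W}>0$ is open and $\Phi_{\cA,W}$ is continuous on it. Hence, with $\cA^c$ the set of all other types,
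\[
\Phi_W^-=\Phi_{\cA,W}\qquad\text{and}\qquad\Phi_W^+=\Phi-\Phi_{\cA^c,W}
\]
are lower and upper semicontinuous respectively. Both take values in $[0,C_0]$.

\begin{prop}\label{prop:sandwich}
For every $g\in\cE$ and $R>W$,
\begin{equation}\label{eq:sandwich}
\Av_R\Phi_W^-(g)-\frac{mC_0W}{R}\le\frac{\cN(g,\cA,R)}{\vol B(R)}\le\Av_R\Phi_W^+(g).
\end{equation}
\end{prop}

\begin{proof}
If $x$ lies in a bounded nodal domain $\Omega$, then $\Phi(\tau_xg)=1/\vol\Omega$ by Lemma \ref{lem:mean}. If $\Omega$ is counted by $\cN(g,\cA,R)$, then also $\Phi_{\cA^c,W}(\tau_xg)=0$, so $\int_\Omega\Phi_W^+(\tau_xg)\,dx=1$. This gives the upper bound.

If $|x|<R-W$ and $\Phi_W^-(\tau_xg)>0$, then $x$ lies in a counted domain. Each such domain contributes at most $1$ to $\int_{B(R-W)}\Phi_W^-(\tau_xg)\,dx$. The shell $B(R)\setminus B(R-W)$ has volume at most $(mW/R)\vol B(R)$, and the lower bound follows.
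\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorems \ref{thm:count} and \ref{thm:types}]
Define
\[
c(\cA,\mu)=\E\left[\frac{\mathbf{1}\{\Omega(F)\text{ is regular with type in }\cA\}}{\vol\Omega(F)}\right].
\]
By Proposition \ref{prop:thin}, almost surely either $\Omega(F)$ is regular or $\Phi(F)=0$. In both cases $\Phi_W^-(F)$ and $\Phi_W^+(F)$ equal the quantity in brackets for all large $W$. By bounded convergence,
\begin{equation}\label{eq:gap}
\E\Phi_W^\pm(F)\longrightarrow c(\cA,\mu)\qquad\text{as }W\to\infty.
\end{equation}
Now apply \eqref{eq:sandwich} to $f_N$, and use (W1) for each of the two limits in Proposition \ref{prop:limits}. This yields
\[
\E\Phi_W^-(F)\le\liminf_{N\to\infty}\liminf_{R\to\infty}\frac{\cN(f_N,\cA,R)}{\vol B(R)}
\le\limsup_{N\to\infty}\limsup_{R\to\infty}\frac{\cN(f_N,\cA,R)}{\vol B(R)}\le\E\Phi_W^+(F).
\]
Letting $W\to\infty$ proves the asymptotic formula in Theorem \ref{thm:types}.

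To identify the constant, apply \eqref{eq:sandwich} to $F$ and take expectations. By stationarity, $\E\Av_R\Phi_W^\pm(F)=\E\Phi_W^\pm(F)$. So \eqref{eq:gap} gives $\E\cN(F,\cA,R)/\vol B(R)\to c(\cA,\mu)$.

Theorem \ref{thm:count} is the case in which $\cA$ contains every type and all non-regular domains are selected. In that case $c(\cA,\mu)=\E[1/\vol\Omega(F)]$ by Proposition \ref{prop:thin}.
\end{proof}

\section{Proof of Theorem \ref{thm:volume}}\label{sec:volume}

For $v\in\Sph$, let $n_v(g)$ be the number of $t\in[0,1]$ with $g(tv)=0$. We use two classical facts about a stationary process $h$ on $\R$ with $C^1$ paths; see \cite[Chapters 1 and 3]{AW}.
\begin{itemize}
\item (Bulinskaya) If $h(0)$ has a bounded density, then almost surely $h$ and $h'$ have no common zero.
\item (Rice) If $h$ is centred Gaussian with variance one, then its mean number of zeros in $[0,1]$ is $\pi^{-1}(\E h'(0)^2)^{1/2}$.
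\end{itemize}

\subsection{Zeros on a segment}

\begin{lem}\label{lem:density}
There are absolute constants $N_0$ and $C$ such that, for $N\ge N_0$, $X_N(0)$ has a density bounded by $C$.
\end{lem}

\begin{proof}
The characteristic function of $X_N(0)$ is $J_0(t\sqrt{2/N})^N$. The Bessel function $J_0$ satisfies $J_0(t)=1-t^2/4+O(t^4)$ near zero, $|J_0(t)|<1$ for $t\ne0$, and $J_0(t)=O(|t|^{-1/2})$ at infinity. Hence $|J_0(t)|\le(1+t^2)^{-c}$ for some $c>0$. For $N\ge1/c$, Bernoulli's inequality gives
\[
|J_0(t\sqrt{2/N})|^N\le(1+2t^2/N)^{-cN}\le(1+2ct^2)^{-1},
\]
and we conclude by Fourier inversion.
\end{proof}

\begin{lem}\label{lem:zeros}
Let $N\ge N_0$ and $v\in\Sph$.

\textup{(i)} If $X_N^\theta(0)\ne0$, then $n_v(X_N^\theta)\le C_N$, where $C_N$ depends only on $N$.

\textup{(ii)} $\E\,2^{n_v(X_N)/4}$ is bounded by an absolute constant.

\textup{(iii)} Almost surely, $n_v$ is continuous at $X_N$ and at $F$.
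\end{lem}

\begin{proof}
Let $h(z)=X_N^\theta(zv)$, an entire function of $z\in\mathbb{C}$.

(i) The operator $\prod_{n=1}^N(\partial_z^2+4\pi^2\langle r_n,v\rangle^2)$ annihilates $h$. Hence $|h^{(2N)}|\le L\max_{j<2N}|h^{(j)}|$, with $L=(1+4\pi^2)^N$. Suppose that $h$ has $2N$ zeros in a closed real interval $J$ of length $1/(2L)$. By Rolle's theorem, each $h^{(j)}$ with $0\le j<2N$ vanishes somewhere in $J$. So $S=\max_{j<2N}\max_J|h^{(j)}|$ satisfies $S\le|J|LS=S/2$, which forces $h\equiv0$. Now cover $[0,1]$ by such intervals.

(ii) Let $M$ be the mean of $|h|$ on the circle $|z|=2$. On that circle, orthogonality of the variables $e(\pm\theta_n)$ gives $\E|h(z)|^2\le e^{8\pi}$, so $\E M\le e^{4\pi}$. Jensen's formula gives $2^{n_v(X_N)}|h(0)|\le M$. Therefore
\[
2^{n_v(X_N)/4}\le M^{1/2}+|X_N(0)|^{-1/2},
\]
and Lemma \ref{lem:density} bounds the expectation of the last term.

(iii) The function $n_v$ is constant near $g$ if the zeros of $t\mapsto g(tv)$ in $[0,1]$ are simple and are not endpoints. This holds almost surely for $X_N$ and for $F$, by Lemma \ref{lem:density} and Bulinskaya's lemma.
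\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Since $f_N$ is analytic and not identically zero, its zero set is covered by countably many smooth hypersurfaces. For a Borel subset $A$ of this set, the area formula for $(a,t)\mapsto a-tv$, averaged over $v$, gives Crofton's formula
\[
\int_{\Sph}\int_{\R^m}\#\{t\in[0,1]:x+tv\in A\}\,dx\,d\sigma(v)=\kappa\,\mathcal{H}^{m-1}(A).
\]
Taking $A=f_N^{-1}(0)\cap B(R)$, we obtain
\[
\int_{\Sph}\int_{B(R-1)}n_v(\tau_xf_N)\,dx\,d\sigma\le\kappa\,\cV(f_N,R)\le\int_{\Sph}\int_{B(R+1)}n_v(\tau_xf_N)\,dx\,d\sigma.
\]
Fix $N\ge N_0$. By Lemma \ref{lem:zeros}(i), $n_v(\tau_xf_N)\le C_N$ for almost every $x$. So Proposition \ref{prop:limits}(i), Lemma \ref{lem:zeros}(iii) and (W2) give $\Av_Rn_v(f_N)\to\E n_v(X_N)$ for each $v$. By bounded convergence in $v$,
\[
\lim_{R\to\infty}\frac{\cV(f_N,R)}{\vol B(R)}=\frac1\kappa\int\E n_v(X_N)\,d\sigma(v).
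\]
Next, Proposition \ref{prop:limits}(ii), Lemma \ref{lem:zeros}(ii)--(iii), (W2) and Rice's formula give
\[
\lim_{N\to\infty}\E n_v(X_N)=\E n_v(F)=2\Big(\int\langle\lambda,v\rangle^2\,d\mu(\lambda)\Big)^{1/2}.
\]
By Lemma \ref{lem:zeros}(ii), the expectations are bounded uniformly in $v$ and $N$, so we may integrate in $v$. The right-hand side vanishes only on a proper linear subspace, whence $c(\mu)>0$.
\end{proof}

\section{Final comments}

\subsection{What the nodal count depends on}
Sections \ref{sec:thin} and \ref{sec:count} use nothing about $f_N$ except the Helmholtz equation and convergence in law. So let $g_j\in\cE$ and $R_j\to\infty$ be any sequences such that $\tau_xg_j\Rightarrow F_\mu$, with $x$ uniform in $B(R_j)$. Then \eqref{eq:sandwich}, (W1) and \eqref{eq:gap} give
\[
\frac{\cN(g_j,\cA,R_j)}{\vol B(R_j)}\longrightarrow c(\cA,\mu).
\]
The argument is qualitative. It bypasses, and does not recover, the auxiliary quantitative estimates \cite[Propositions 1.5 and 1.6]{RS}.

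\subsection{Continuity of the constants}
Let $\nu\to\mu$ weakly among symmetric probability measures on $\Sph$. Then $F_\nu\Rightarrow F_\mu$, as in Proposition \ref{prop:limits}(ii), and
\[
\E\Phi_W^-(F_\nu)\le c(\cA,\nu)\le\E\Phi_W^+(F_\nu).
\]
By (W1) and \eqref{eq:gap}, $c(\cA,\nu)\to c(\cA,\mu)$. In particular, $c_{NS}$ is continuous on these measures in every dimension. In the plane this is due to Kurlberg and Wigman \cite{KW}.

\end{document}
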